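\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\num}{\textsf{number}}
\newcommand{\member}{\textsf{member}}
\newcommand{\query}{\textsf{query}}
\newcommand{\col}{\operatorname{col}}

\title{Optimal Dynamic Coloring of Interval and Chordal Graphs\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coloring a set of intervals with the minimum number $\omega$ of colors, or
equivalently assigning jobs with fixed times to as few machines as possible, is
a textbook problem. We study it when intervals are inserted and deleted. One
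update can force $\Omega(n)$ of the $n$ intervals to change their color, so a
fast data structure has to represent the coloring \emph{implicitly} and compute
colors on request.

We give a deterministic data structure that maintains an implicit coloring with
exactly $\omega$ colors, where $\omega$ is the current optimum. Updates take
$O(\log^2 n)$ time and color queries take $O(\log n)$ time, both in the worst
case. This is the first polylogarithmic bound for the problem. Bosek et
al.~(SWAT'20) needed $O(\omega^2\log^3 n)$ amortized time and supported only
insertions, and the update time of Gavruskin et al.~(Algorithmica'16) can be
linear in~$n$.

We extend the result to chordal graphs that are given by a dynamic family of
subtrees of a fixed tree. We also show that $\Omega(\log n)$ amortized time per
operation is necessary in the cell-probe model, already for intervals.
\end{abstract}

\section{Introduction}
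Let $\I$ be a multiset of $n$ intervals. A coloring of $\I$ is \emph{proper} if
intersecting intervals receive different colors. The \emph{load} of a point is
the number of intervals that contain it, and we write $\omega$ for the maximum
load. Every proper coloring needs $\omega$ colors, and a greedy sweep finds one
with $\omega$ colors in $O(n\log n)$ time. If the intervals are jobs and the
colors are machines, this is the \emph{interval partitioning} problem, one of the
standard first examples of a greedy algorithm~\cite{KT06}.

In the dynamic problem, each update inserts or deletes one interval. A single
update can therefore change $\Theta(n)$ edges of the intersection graph. It can
also change $\omega$, and we want the number of colors to equal the
\emph{current} value of $\omega$ at all times.

A coloring is \emph{explicit} if every interval stores its color. Explicit
optimal colorings cannot be maintained efficiently: Bosek and
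Zych-Pawlewicz~\cite{BZ22} showed that $\Omega(n)$ recolorings per update are
necessary, even amortized and even for unit intervals. We therefore consider
\emph{implicit} colorings, in the sense of Henzinger, Neumann and
Wiese~\cite{HNW20} and of Bosek et al.~\cite{BDFPZ20}. Here the data structure
offers an operation $\query(I)$ that returns the color of $I$, and all answers
given between two consecutive updates must agree with one proper coloring.

Two data structures for optimal colorings of general intervals are known.
Gavruskin, Khoussainov, Kokho and Liu~\cite{GKKL16} maintain an optimal schedule
under insertions and deletions in $O(d+\log n)$ time, where $d$ is the maximum
number of idle periods that share a point. Their schedules are \emph{nested},
meaning that the idle periods form a tree under inclusion, and they prove that
their bound is tight for such schedules. Bosek, Disser, Feldmann, Pawlewicz and
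Zych-Pawlewicz~\cite{BDFPZ20} maintain an implicit $k$-coloring of a
$k$-colorable instance with $O(k^2\log^3 n)$ amortized update time and
$O(\log n)$ query time, for insertions only. Both $d$ and $k$ can be $\Theta(n)$.
To our knowledge, the following question has been open even for insertions only.

\begin{question}\label{q:intervals}
Can an optimal coloring of a dynamic set of intervals be maintained with
polylogarithmic update and query time, however many colors are needed?
\end{question}

Replacing the line by a tree, and intervals by subtrees, gives exactly the
\emph{chordal} graphs~\cite{Gavril74}. Their chromatic number is again the maximum
load of a node, so the same question arises for them.

\begin{question}\label{q:chordal}
Is this also possible for a dynamic family of subtrees of a tree?
\end{question}

\subsection{Our Contributions}
We show that the answer to both questions is yes. We work on a word RAM with
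$O(\log n)$-bit words, and we access the endpoints of intervals only by comparing
them.

\medskip\noindent\textbf{Optimal colorings of intervals.}
Our main result resolves Question~\ref{q:intervals}.

\begin{thm}\label{thm:intervals}
There is a deterministic data structure that maintains an implicit coloring of a
dynamic multiset of intervals with the colors $1,\dots,\omega$. Insertions and
deletions take $O(\log^2 n)$ time and queries take $O(\log n)$ time, in the worst
case. The space is $O(n\log n)$. Here $n$ and $\omega$ are the current number of
intervals and the current maximum load.
\end{thm}

This improves on~\cite{BDFPZ20} for every number of colors, supports deletions,
and makes the bound worst-case. It also replaces the term $d$ of~\cite{GKKL16} by
$\log^2 n$; their bound remains smaller when $d=o(\log^2 n)$. Our schedules need
not be nested, so their lower bound does not apply.

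The proof adds \emph{dummy} intervals until every point has load exactly
$\omega$. Such padding is a classical device in the static setting (see,
e.g.,~\cite{GJMP80}), and our dummies play the role of the idle periods
in~\cite{GKKL16}. After padding, as many intervals end at each point as start
there. \emph{Any} way of linking the former to the latter yields $\omega$ chains,
which are the color classes. Our main observation is that there is a padding in
which each update changes only $O(\log n)$ dummies, even if the update changes
$\omega$. We obtain it by raising the load to $\omega$ in $O(\log n)$ layers, one
for each level of a search tree on the endpoints. Rebalancing this tree could
change many dummies at once. We avoid that by letting a split of a node take
effect gradually.

\medskip\noindent\textbf{Optimal colorings of chordal graphs.}
Next, we resolve Question~\ref{q:chordal} for a fixed rooted host tree. A subtree
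is specified by its topmost node and its leaves.

\begin{thm}\label{thm:chordal}
Let $H$ be a rooted tree with at most $n$ nodes. After $O(n)$ preprocessing time,
one can deterministically maintain an implicit coloring of a dynamic family of at
most $n$ subtrees of $H$ with the colors $1,\dots,\omega$, where $\omega$ is the
current maximum load of a node. Inserting or deleting a subtree with $\ell$
leaves takes $O(\ell\log^4 n)$ time and a query takes $O(\log^3 n)$ time, in the
worst case.
\end{thm}

\medskip\noindent\textbf{A lower bound.}
Finally, we show that the time per operation in Theorem~\ref{thm:intervals} is
within a factor $O(\log n)$ of the optimum. We do not close this remaining gap.

\begin{thm}\label{thm:lower}
In the cell-probe model with $O(\log n)$-bit cells, every deterministic or Las
Vegas data structure that maintains an implicit $\omega$-coloring of at most $n$
intervals makes $\Omega(n\log n)$ expected probes on some sequence of $O(n)$
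updates and queries. This holds even if the endpoints are integers between $0$
and $O(n)$.
\end{thm}

Appendix~\ref{sec:related} discusses other work on dynamic coloring and
scheduling of intervals.

\section{Track Data Structure}\label{sec:tracks}
In this section we maintain a coloring in the special case that all points have
the same load. Throughout the paper, intervals are half-open and non-empty. They
lie in a fixed interval $\Lambda=[x_-,x_+)$, which we call the \emph{line}; its
ends may be the symbols $-\infty$ and $+\infty$. Equal intervals in a multiset
are treated as distinct members.

A multiset $\X$ of intervals is an \emph{exact $k$-cover} if every point of
$\Lambda$ lies in exactly $k$ members. A \emph{track} is a set of members that
partitions $\Lambda$. The \emph{track data structure} receives its updates in
\emph{batches}. A batch is a set of insertions and deletions that turns an exact
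$k$-cover into an exact $k'$-cover, for some $k,k'\ge0$.

\medskip\noindent\textbf{Invariant and Data Structures.}
We call a point \emph{inner} if it is neither $x_-$ nor $x_+$. A \emph{link} joins
a member that ends at an inner point to a member that starts at the same point.
The invariant is that every inner end of every member belongs to exactly one
link.

Left endpoints increase strictly along links, so the links arrange the members
into disjoint sequences. We store each sequence in an AVL tree with parent
pointers. Removing a link splits a tree, and adding a link concatenates two
trees. We also keep the members that start at $x_-$ in a balanced tree with
subtree sizes, in order of insertion. The \emph{number} of a sequence is the rank
of its first member in this tree.

\medskip\noindent\textbf{Updates.}
Given a batch, we remove the deleted members together with their links, and we
add each inserted member as a sequence of length one. We then sort the inner ends
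that have no link. At each point, we link the unlinked right ends to the unlinked
left ends in an arbitrary way.

\medskip\noindent\textbf{Properties.}
The next lemma states what this achieves.

\begin{lem}\label{lem:tracks}
Let $N\ge2$ bound the size of $\X$ at all times. The track data structure
maintains a partition of the exact $k$-cover $\X$ into tracks numbered
$1,\dots,k$. A batch of size $s$ takes $O(s\log N)$ time, and the following
operations take $O(\log N)$ time:
\begin{enumerate}
\item $\num(J)$ returns the number of the track that contains the member $J$.
\item $\member(c,x)$ returns the member of track $c$ that contains the point $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the cover after the batch and an inner point $p$. The load does not
change at $p$, so equally many members end and start at $p$. Each surviving link
at $p$ uses one end of each kind. Hence the unlinked ends at $p$ can be paired up
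completely, and the invariant is restored. Every sequence then starts at $x_-$,
ends at $x_+$ and has no gaps. So it is a track, and there are exactly $k$ tracks.

A deleted member leaves at most two ends unlinked, and an inserted member has two
ends. Thus we sort at most $2s$ ends and perform $O(s)$ splits and
concatenations, each in $O(\log N)$ time. For $\num(J)$ we find the first member
in the tree of $J$ and compute its rank. For $\member(c,x)$ we select the first
member of rank $c$ and search for $x$ in its tree.
\end{proof}

\section{Dynamic Padding}\label{sec:padding}
In this section we extend a dynamic multiset $\I$ of intervals to an exact
$\omega$-cover that changes little in each update. For now, the possible
endpoints are fixed. Section~\ref{sec:intervals} shows how to add new ones.

\medskip\noindent\textbf{Hierarchies, Twins and Ceilings.}
A \emph{hierarchy} is a rooted tree whose leaves are on level $0$ and whose root
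is on level $L$. Each node $v$ has a \emph{range} $R(v)$, which is an interval.
The range of the root is $\Lambda$, and the ranges of the children of a node
partition its range. We assume that each node has $O(1)$ children. The ranges of
the leaves are called \emph{cells}. We require that each interval of $\I$ is a
union of cells, so the load is constant on each cell. Let $M(v)$ be the maximum
load of $\I$ in $R(v)$.

Some pairs of adjacent siblings on levels $1,\dots,L-1$ may be declared
\emph{twins}. Each node has at most one twin, and each pair of twins has an
integer \emph{counter} $\tau\ge0$. Twins are needed only for rebalancing, and the
reader may ignore them at first. The \emph{ceiling} of a node $v$ is
\begin{equation}\label{eq:ceiling}
h(v)=\begin{cases}
\max\{M(v),\,M(\bar v)-\tau\} & \text{if $v$ has a twin $\bar v$ with counter $\tau$,}\\
M(v) & \text{otherwise.}
\end{cases}
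\end{equation}
The ceiling of a leaf is its load, and the ceiling of the root is $\omega$. If $u$
is the parent of $v$, we define the \emph{deficit} of $v$ as $d(v)=h(u)-h(v)$.
Twins are siblings, so $h(v)\le M(u)\le h(u)$. Hence $d(v)\ge0$.

A \emph{unit} is either a pair of twins or a node without a twin. Its range is
the union of the ranges of its nodes. The ranges of the units on one level are
intervals that partition $\Lambda$.

\medskip\noindent\textbf{Layers and Invariants.}
For each level $i<L$ we maintain a multiset $\D_i$ of \emph{dummy} intervals,
which we call a \emph{layer}. It satisfies two invariants:
\begin{enumerate}
\item[(P1)] Each member of $\D_i$ is a union of ranges of consecutive nodes on
level $i$.
\item[(P2)] For each node $v$ on level $i$, every point of $R(v)$ lies in exactly
$d(v)$ members of $\D_i$.
\end{enumerate}
We write $\X=\I\cup\D_0\cup\dots\cup\D_{L-1}$, as a union of multisets.

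\medskip\noindent\textbf{Initialization and Data Structures.}
Initially $\I$ and all layers are empty. We store each layer in a balanced search
tree ordered by left endpoints, in which every subtree records its largest right
endpoint. This lets us find a member that contains a given point in logarithmic
time.

The values $M(v)$ are stored as in a segment tree with range additions. Each node
has an offset $o(v)$, and the load of a cell is the sum of the offsets on its
path to the root. Each node also stores $m(v)=o(v)+\max_{v'}m(v')$, where $v'$
ranges over the children of $v$; for a leaf, $m(v)=o(v)$. Then $M(v)$ equals
$m(v)$ plus the offsets of the proper ancestors of $v$. So $M(v)$, $h(v)$ and
$d(v)$ can be computed in $O(L)$ time. To insert or delete an interval, we change
the offsets of the $O(L)$ maximal nodes inside it and recompute $m$ along two
search paths.

\medskip\noindent\textbf{Updates.}
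We support two operations: inserting or deleting an interval of $\I$, and
increasing a counter by $8$. Afterwards we \emph{repair} every node $v$ whose
deficit has changed. Let $i$ be its level.
\begin{itemize}
\item For each increase of $d(v)$ by one, we add a copy of $R(v)$ to $\D_i$.
\item For each decrease of $d(v)$ by one, we find a member $J\in\D_i$ that
contains the left endpoint of $R(v)$. It exists because the new deficit is
non-negative, and $J\supseteq R(v)$ by~(P1). We replace $J$ by the at most two
intervals that form $J\setminus R(v)$.
\end{itemize}
Both steps preserve~(P1), and they change the load of $\D_i$ only on $R(v)$. So
the repairs restore~(P2).

\medskip\noindent\textbf{Analysis.}
We first show that the padding is exact, and then that it is stable.

\begin{lem}\label{lem:exact}
The multiset $\X$ is an exact $\omega$-cover.
\end{lem}
\begin{proof}
Fix a point $x$, and let $v_i$ be the node on level $i$ whose range contains $x$.
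The point lies in $h(v_0)$ members of $\I$. By~(P2), it lies in
$h(v_{i+1})-h(v_i)$ members of $\D_i$. These numbers sum to $h(v_L)=\omega$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $N\ge2$ bound the size of $\X$.
\begin{enumerate}
\item Inserting or deleting an interval of $\I$ causes $O(L+1)$ insertions and
deletions in $\X$ and takes $O((L+1)(L+\log N))$ time.
\item Increasing a counter by $8$ causes $O(1)$ insertions and deletions in $\X$
and takes $O(L+\log N)$ time.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the insertion of $I=[a,b)$; a deletion is the same change in reverse.
By~\eqref{eq:ceiling}, the ceiling of $v$ depends only on the counter and on the
loads in the range of the unit of $v$. It is monotone in these loads, and adding
a constant to all of them adds the same constant to $h(v)$. Therefore every
ceiling increases by $0$ or $1$, and every deficit changes by at most $1$.

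Call a unit \emph{crossed} if its range meets both $I$ and $\Lambda\setminus I$.
The range of a crossed unit contains $a$ or $b$. So each level has at most two
crossed units, and we find them by searching for $a$ and $b$.

Now let $v$ be a child of a node $u$ whose unit is not crossed. All loads in the
range of that unit change by the same amount $\delta\in\{0,1\}$. The range of the
unit of $v$ is contained in $R(u)$. Hence $h(u)$ and $h(v)$ both change by
$\delta$, and $d(v)$ does not change.

Thus only children of nodes in crossed units can change their deficit. There are
$O(1)$ such children per level. For each of them we compute the old and the new
deficit in $O(L)$ time. Its repair inserts or deletes at most three dummies and
takes $O(\log N)$ time.

Increasing a counter by $8$ lowers the ceilings of the two twins by at most $8$
and changes no other ceiling. So only the twins and their $O(1)$ children change
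their deficits, each by at most $8$. This proves the second claim.
\end{proof}

\section{Implicit Coloring of Intervals with $\omega$ Colors}\label{sec:intervals}
We now prove Theorem~\ref{thm:intervals}. We combine the two previous sections,
and we let the hierarchy grow as new endpoints arrive. The hierarchy is a
weight-balanced B-tree~\cite{AV03}. When a node is split, one of its halves can
have a much smaller maximum load than the other, and many dummies would have to
move to another layer. We therefore make the halves twins with counter $0$, which
leaves all ceilings as they were. Later insertions increase the counter. By the
time either half has to be split, the twin no longer has any effect.

We first assume that we know a bound $T\ge2$ on the total number of updates. We
also assume that all endpoints ever inserted are distinct. To ensure this, we
order endpoints by their coordinate, place right endpoints before left endpoints
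in case of a tie, and break the remaining ties by insertion time. This does not
change which intervals intersect. (For closed intervals, place left endpoints
first.) We take $\Lambda=[-\infty,+\infty)$.

\medskip\noindent\textbf{Weights and Invariants.}
Every endpoint that was ever inserted remains a boundary between cells. So there
are at most $2T+1$ cells, and the loads of adjacent cells differ by at most one.
The \emph{weight} of a node is the number of cells in its range. Let $W_i=16^i$,
and let $L$ be the least integer with $W_L>2T+1$. We maintain the following
invariants for each level $i\ge1$:
\begin{enumerate}
\item[(B1)] Each node on level $i$ has weight less than $W_i$. If the level has
more than one node, each of them has weight at least $\frac{7}{16}W_i$.
\item[(B2)] If two nodes on level $i$ are twins with counter $\tau$, then $\tau$
is a multiple of $8$, we have $\tau<2W_i$, and both nodes have weight at most
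$\frac{9}{16}W_i+\frac{\tau}{8}$.
\end{enumerate}
During an update, a weight may temporarily reach $W_i$. Even then, the lower
bound in~(B1) implies that each node has at most
$\lfloor 16\cdot\frac{16}{7}\rfloor=36$ children.

\medskip\noindent\textbf{Initialization.}
The initial hierarchy is a path of $L+1$ nodes, each with range $\Lambda$. There
are no twins and $\X$ is empty.

\medskip\noindent\textbf{Updates.}
To delete an interval, we apply the update of Section~\ref{sec:padding}. To insert
an interval, we first make each of its two endpoints a cell boundary, and then we
apply that update. In both cases we collect all changes to $\X$ and cancel members
that were both created and removed. We pass the rest as one batch to the track
data structure.

A new endpoint $p$ becomes a cell boundary in three steps.
\begin{enumerate}
\item Split the leaf whose cell contains $p$ into two leaves at $p$.
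\item For each pair of twins whose range contains $p$, increase its counter by
$8$ and repair the layers. If the pair is on level $i$ and its counter has
reached $2W_i$, \emph{dissolve} it, so that the two nodes are no longer twins.
\item For $i=1,\dots,L-1$, let $u$ be the node on level $i$ whose range contains
$p$. If $u$ has weight $W_i$, split it as follows. The children of $u$ are grouped
into units. Among the boundaries between these units, choose one that divides the
weight of $u$ most evenly. Replace $u$ by two nodes that take the children to the
left and to the right of this boundary. Declare them twins with counter $0$.
\end{enumerate}
Whenever a node is split, both parts inherit its offset, and we recompute their
values $m$. The splits and the dissolutions do not touch the layers.

\medskip\noindent\textbf{Queries.}
We answer $\query(I)$ by returning $\num(I)$.

\medskip\noindent\textbf{Analysis.}
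We begin by showing that the three steps are valid.

\begin{lem}\label{lem:invariants}
Adding a cell boundary preserves (B1), (B2), (P1) and (P2).
\end{lem}
\begin{proof}
Step~1 changes no load and no ceiling, and the two new leaves have the deficit of
the old one. So (P1) and (P2) still hold. On each level $i\ge1$, the weight of the
node that contains $p$ grows by one.

If that node has a twin, Step~2 increases $\tau/8$ by one, which restores the
weight bound in~(B2). The repairs restore~(P2). Since $2W_i$ is a multiple of $8$,
we now have $\tau\le 2W_i$. Hence both twins have weight at most
\begin{equation}\label{eq:twinweight}
\tfrac{9}{16}W_i+\tfrac14W_i=\tfrac{13}{16}W_i .
\end{equation}
Suppose that $\tau=2W_i$. By~\eqref{eq:twinweight}, the range of the pair has
fewer than $2W_i$ cells. The loads of adjacent cells differ by at most one, so
the twins $v,\bar v$ satisfy $|M(v)-M(\bar v)|<\tau$. By~\eqref{eq:ceiling} we
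already have $h(v)=M(v)$ and $h(\bar v)=M(\bar v)$. Thus dissolving the pair
changes no ceiling.

Now consider a node $u$ on level $i$ that is split in Step~3. It has no twin,
by~\eqref{eq:twinweight}. The lower levels have already been processed, so each
unit among its children has weight at most $2W_{i-1}=W_i/8$. Some boundary between
units therefore has weight within $W_i/16$ of $W_i/2$ on either side. The two new
nodes $v,\bar v$ have weights between $\frac7{16}W_i$ and $\frac9{16}W_i$, which
gives (B1) and~(B2). We cut between units, so twins remain adjacent siblings.
Since the new counter is $0$, we have
\[
h(v)=h(\bar v)=\max\{M(v),M(\bar v)\}=M(u)=h(u).
\]
No other ceiling changes. Hence $v$ and $\bar v$ have the deficit that $u$ had,
and the children of $u$ keep their deficits. So (P2) still holds. The split only
refines the ranges on level $i$, so (P1) holds as well.

Finally, the root has weight at most $2T+1<W_L$ and never needs to be split.
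\end{proof}

\begin{lem}\label{lem:bounded}
For a sequence of at most $T$ updates, the data structure maintains an implicit
coloring with the colors $1,\dots,\omega$. Initialization and queries take
$O(\log T)$ time, each update takes $O(\log^2T)$ time, and the space is
$O(T\log T)$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:exact} and~\ref{lem:invariants}, $\X$ is an exact
$\omega$-cover after every update, for the current value of $\omega$. So the
batches are valid, and Lemma~\ref{lem:tracks} partitions $\X$ into tracks numbered
$1,\dots,\omega$. Intersecting intervals lie on different tracks, so the coloring
is proper. Queries do not modify the data structure, so their answers are
consistent.

We have $L=O(\log T)$. An update adds at most two cell boundaries. Each of them
increases at most one counter and splits at most one node per level. By
Lemma~\ref{lem:stable}, the update causes $O(L)$ changes to $\X$ in total. Hence
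$|\X|=O(T\log T)$ at all times, which bounds the space. The time bounds now follow
from Lemmas~\ref{lem:tracks} and~\ref{lem:stable} with $N=O(T\log T)$.
\end{proof}

Global rebuilding~\cite{Overmars83} removes the need to know $T$ and replaces it
by the current number of intervals. We give the details in
Appendix~\ref{sec:omitted}. This completes the proof of
Theorem~\ref{thm:intervals}.

\section{Implicit Coloring of Chordal Graphs with $\omega$ Colors}\label{sec:chordal}
We now prove Theorem~\ref{thm:chordal}. We cut the host tree into paths and
maintain tracks on each path separately. The track numbers of two neighboring
paths are related by a permutation of $\{1,\dots,\omega\}$. An update can change
many values of these permutations, so we do not store them. Instead we evaluate
them during a query.

\medskip\noindent\textbf{Initialization.}
We compute a heavy path decomposition of $H$~\cite{ST83}. This partitions the
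nodes into downward paths such that the way from any node to the root meets
$O(\log n)$ of them. We regard each path $P$ as a line with one cell per node. On
it we build a fixed binary hierarchy of height $\lceil\log_2|P|\rceil$ without
twins, in which a node may have a single child. This takes $O(n)$ time in total.

If a subtree $F$ meets $P$, then $F\cap P$ is an interval of this line. We call it
the \emph{piece} $F_P$. For each path $P$ we maintain the padding of its pieces
and a track data structure for it. Let $\X_P$ be the resulting exact $k_P$-cover,
where $k_P$ is the maximum load on $P$. Then $\omega=\max_Pk_P$, which we keep in
a heap.

No node of these hierarchies is ever split, so every dummy is the range of a
single node. There are $O(n)$ such nodes and every deficit is at most $n$. Hence
the covers have $O(n^2)$ members in total. We give each member a distinct
\emph{identifier} of $O(\log n)$ bits, and we reuse the identifiers of deleted
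members.

\medskip\noindent\textbf{Permutations.}
Let $P$ be a path that does not contain the root of $H$. Let $t$ be its top node,
let $p$ be the parent of $t$, and let $Q$ be the path that contains $p$. Let
$\Ss_P$ be the set of subtrees that contain both $t$ and $p$. We define two lists.
\begin{itemize}
\item Take the members of $\X_P$ that contain $t$ and are not of the form $F_P$
with $F\in\Ss_P$, and sort them by identifier. The list $A_P$ consists of their
track numbers, followed by $k_P+1,\dots,\omega$.
\item Take the members of $\X_Q$ that contain $p$ and are not of the form $F_Q$
with $F\in\Ss_P$, and sort them by identifier. The list $B_P$ consists of their
track numbers, followed by $k_Q+1,\dots,\omega$.
\end{itemize}
Each track has exactly one member at each node of its path. So $A_P$ lists once
each element of $\{1,\dots,\omega\}$ that is not $\num(F_P)$ for some $F\in\Ss_P$.
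The same holds for $B_P$ and the numbers $\num(F_Q)$. Both lists have length
$\omega-|\Ss_P|$. Hence the rules
\begin{equation}\label{eq:phi}
\varphi_P(\num(F_P))=\num(F_Q)\quad\text{for }F\in\Ss_P,
\qquad
\varphi_P(A_P[j])=B_P[j]\quad\text{for all }j
\end{equation}
define a permutation $\varphi_P$ of $\{1,\dots,\omega\}$. We define $\Phi_P$ as
the identity if $P$ contains the root of $H$, and as $\Phi_Q\circ\varphi_P$
otherwise.

\medskip\noindent\textbf{Data Structures.}
For each path $P$ we store the identifiers of the members of $\X_P$ in a binary
trie. Each trie node stores the left endpoints and the right endpoints of the
members below it in two balanced trees with subtree sizes. The number of these
members that contain a point $x$ is the number of left endpoints at most $x$
minus the number of right endpoints at most $x$. So it can be computed in
$O(\log n)$ time. Inserting or deleting a member takes $O(\log^2n)$ time.

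For each set $\Ss_P$ we store the identifiers of the pieces $F_P$ with
$F\in\Ss_P$ in a balanced tree with subtree sizes, and likewise those of the
pieces $F_Q$. Each such piece $F_P$ has a pointer to $F_Q$.

\medskip\noindent\textbf{Updates.}
To insert or delete a subtree $F$, we walk from each of its leaves up to its
topmost node, one heavy path at a time. For each path we record the lowest node of
$F$ that we have seen on it. This yields all pieces of $F$. We insert or delete
each piece as in Section~\ref{sec:padding}, and we pass the changes to the track
data structure and the trie of its path. We also update the sets $\Ss_P$ that
contain $F$, and the heap.

\medskip\noindent\textbf{Queries.}
To answer $\query(F)$, we take the path $P$ that contains the topmost node of $F$
and return $\col(F)=\Phi_P(\num(F_P))$.

\medskip\noindent\textbf{Analysis.}
We start with the correctness of the coloring.

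\begin{lem}
The function $\col$ is a proper coloring with the colors $1,\dots,\omega$.
\end{lem}
\begin{proof}
We claim that $\col(F)=\Phi_P(\num(F_P))$ for \emph{every} path $P$ that meets
$F$. If $P$ contains the topmost node of $F$, this is the definition. Otherwise
$F\in\Ss_P$, and~\eqref{eq:phi} gives $\Phi_P(\num(F_P))=\Phi_Q(\num(F_Q))$. The
claim follows by induction on the depth of the top node of $P$.

Now suppose that two subtrees share a node, and let $P$ be the path of this node.
Their pieces on $P$ intersect, so they lie on different tracks. Since $\Phi_P$ is
a permutation of $\{1,\dots,\omega\}$, the two subtrees get different colors.
\end{proof}

\begin{lem}
An update with $\ell$ leaves takes $O(\ell\log^4n)$ time. A query takes
$O(\log^3n)$ time.
\end{lem}
\begin{proof}
A subtree with $\ell$ leaves has $O(\ell\log n)$ pieces. By
Lemma~\ref{lem:stable}, each piece causes $O(\log n)$ changes to a cover. Each
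change costs $O(\log^2n)$ time in the trie, and this dominates all other work.

A query evaluates $O(\log n)$ permutations. So it suffices to compute
$\varphi_P(c)$ in $O(\log^2n)$ time. Consider the members that define $A_P$ or
$B_P$. We can count those whose identifier has a given prefix in $O(\log n)$ time:
we count at the trie node of that prefix, and subtract the pieces of $\Ss_P$ whose
identifiers have the prefix. One descent in the trie therefore finds the rank of a
given member, or the member of a given rank, in $O(\log^2n)$ time.

If $c>k_P$, then $c=A_P[j]$ for $j=c-|\Ss_P|$. Otherwise we compute
$J=\member(c,t)$. If $J=F_P$ for some $F\in\Ss_P$, we return $\num(F_Q)$. If not,
a rank computation for $J$ gives the index $j$ with $c=A_P[j]$.

It remains to find $B_P[j]$. If $j>k_Q-|\Ss_P|$, it equals $j+|\Ss_P|$. Otherwise
we select the member of rank $j$ and return its track number.
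\end{proof}

Together, these two lemmas prove Theorem~\ref{thm:chordal}.

\section{An $\Omega(\log n)$ Lower Bound}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. We show that an optimal coloring reveals
prefix products of a sequence of permutations. Then we apply the information
transfer argument of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}, which we spell out
for our instance. Operations refer to intervals by names chosen by the user. A
data structure that uses its own pointers can be put in this form with one array.

\medskip\noindent\textbf{Construction.}
Let $k$ be the largest power of two with $k(k+2)\le n$. Let $\pi_1,\dots,\pi_k$ be
permutations of $\{0,\dots,k-1\}$. For each $i\in\{0,\dots,k-1\}$ and
$x\in\{1,\dots,k\}$ we create the intervals
\begin{align*}
J_{0,i}&=[\,0,\ k+i\,),\\
J_{x,i}&=[\,xk+i,\ (x+1)k+\pi_x(i)\,),\\
J_{k+1,i}&=[\,(k+1)k+i,\ (k+2)k\,).
\end{align*}
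The name of an interval is its pair of indices.

\begin{lem}\label{lem:forced}
This instance has $\omega=k$. In every proper $k$-coloring, the colors of the
intervals $J_{0,i}$ and $J_{x+1,i}$ for $0\le i<k$ determine the product
$\sigma_x=\pi_x\circ\dots\circ\pi_1$.
\end{lem}
\begin{proof}
The point $0$ has load $k$. At each integer $q$ with $k\le q<(k+2)k$, exactly one
interval ends and exactly one starts. So the load is $k$ on all of $[0,(k+2)k)$.
The two intervals that meet at $q$ both intersect the same $k-1$ other intervals,
which have distinct colors. Hence the two have the same color. By induction,
$J_{0,i}$ has the same color as $J_{x+1,\sigma_x(i)}$. The intervals
$J_{0,0},\dots,J_{0,k-1}$ have distinct colors, so this determines $\sigma_x$.
\end{proof}

\medskip\noindent\textbf{Operations.}
We first insert the instance in which every $\pi_x$ is the identity. Then we run
rounds $r=0,\dots,k-1$. Let $x_r-1$ be the number obtained by reversing the
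$\log_2k$ bits of $r$. In round $r$ we replace $\pi_{x_r}$ by an independent
uniformly random permutation, using $k$ deletions and $k$ insertions. We then make
the $2k$ queries that determine $\sigma_{x_r}$. In total there are $O(k^2)=O(n)$
operations.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $w=O(\log k)$ be the number of bits in a cell and in an address. Build a
complete binary tree over the rounds. Consider a node whose left subtree contains
a set $A$ of $2^j$ rounds, and whose right subtree contains the set $B$ of the
next $2^j$ rounds. Let $C$ be the set of cells that are read during $B$ at a time
when their most recent write happened during $A$.

Fix the random bits of the data structure and the permutations of all rounds
outside $A$. Given the addresses of the cells in $C$ and their contents at the end
of $A$, we can simulate the rounds in $B$. Indeed, the operations in $B$ are
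known. A cell that they read was either written earlier in $B$, or belongs to $C$,
or has the same content as before $A$.

Because of the bit reversal, the indices $x_r$ of the rounds in $A$ and in $B$
alternate. That is, they are $a_1<b_1<a_2<b_2<\dots<a_{2^j}<b_{2^j}$, where the
$a_s$ belong to $A$ and the $b_s$ to $B$. The simulation yields each product
$\sigma_{b_s}$, by Lemma~\ref{lem:forced}. The only unknown factors of this
product are $\pi_{a_1},\dots,\pi_{a_s}$. So we can recover
$\pi_{a_1},\pi_{a_2},\dots$ one after the other.

We have thus encoded $2^j$ independent uniform permutations by a prefix-free code
of $O(w(|C|+1))$ bits. Their entropy is $2^j\log_2(k!)$. For large $k$, it follows
that $\mathbb{E}|C|=\Omega(2^jk)$.

Each read is counted for at most one node of the tree, namely the lowest common
ancestor of its round and the round of the preceding write to the same cell. For
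each $j=0,\dots,\log_2k-1$ there are $k/2^{j+1}$ nodes. Hence the expected number
of probes is $\Omega(k^2\log k)=\Omega(n\log n)$, and some fixed sequence of
operations attains this bound.
\end{proof}

\appendix
\section{Further Related Work}\label{sec:related}
If intervals are only inserted and may never be recolored, then $3\omega-2$ colors
are necessary and sufficient~\cite{KT81}. Girish Raguvir, Kashyop and
Narayanaswamy~\cite{GKN} maintain this many colors under insertions and deletions,
with an update time that depends polynomially on the maximum degree. For explicit
colorings under insertions, Bosek et al.~\cite{BDFPZ20} maintain $2\omega$ colors
with $O(\log n)$ amortized recolorings. Bosek and Zych-Pawlewicz~\cite{BZ22}
maintain $k$ colors on $k$-colorable unit intervals with $O(k^7\log n)$ amortized
recolorings.

For general graphs, Barba et al.~\cite{Barba19} study the trade-off between the
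number of colors and the number of recolorings. Implicit colorings under edge
updates have been developed for graphs of bounded arboricity~\cite{HNW20,GG24},
where the number of colors is a function of the arboricity and need not be
optimal. Ibarra~\cite{Ibarra08} maintains chordal graphs under edge updates.
Theorem~\ref{thm:chordal} concerns a different model, in which whole vertices are
inserted and deleted and the host tree is fixed.

In dynamic \emph{interval scheduling}, the number of machines is fixed and one
wants to schedule as many jobs as possible. Exact and approximate data structures
for this problem are given in~\cite{GP22} and~\cite{CMR}. In our problem every job
must be scheduled and the number of machines varies.

\section{Omitted Proofs}\label{sec:omitted}
\subsection{Proof of Theorem~\ref{thm:intervals} from Lemma~\ref{lem:bounded}}
We divide the updates into \emph{epochs}. If epoch $j$ starts with $n_j$
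intervals, it lasts for $m_j=\lceil (n_j+1)/4\rceil$ updates. At any time, one
instance of the data structure from Lemma~\ref{lem:bounded} is \emph{active}. It
stores the current intervals and answers all queries. In the first epoch we have
$n_1=0$, and the active instance is an empty one with $T=4$.

At the start of epoch $j$ we create a second, empty instance with $T=4(n_j+1)$. We
also start a scan through a linked list of the current intervals. Each update of
the epoch is applied to the active instance. It is applied to the new instance as
well, unless it deletes an interval that the scan has not reached yet. In that
case the interval is just removed from the list. After each update we advance the
scan by up to four intervals and insert them into the new instance.

Since $4m_j\ge n_j$, the scan is complete at the end of the epoch. The new
instance then stores exactly the current intervals, and it becomes the active
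instance for epoch $j+1$. This switch is part of an update, so all queries between
two updates are answered by the same instance. The memory of the old instance is
released gradually during the next epoch, at $O(\log n)$ words per update.

The instance created in epoch $j$ receives at most $n_j+m_j+m_{j+1}$ updates. We
have $m_j\le n_j+1$ and $m_{j+1}\le n_j+m_j+1\le2(n_j+1)$. So this number is at
most $T$, and Lemma~\ref{lem:bounded} applies. During the lifetime of the
instance, the current number $n$ of intervals satisfies $n+1=\Theta(n_j+1)$. Each
update performs at most six updates on instances and at most one initialization.
This gives $O(\log^2n)$ worst-case update time, $O(\log n)$ query time and
$O(n\log n)$ space. \qed

\end{document}
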